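\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MinVPA}{\textnormal{\textsc{MinVPA}}}
\newcommand{\MinLayout}{\textnormal{\textsc{MinLayout}}}
\newcommand{\ThreePart}{\textnormal{\textsc{3-Partition}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\problem}[3]{\par\medskip\noindent
  \begin{tabular}{@{\hspace{1em}}lp{0.76\textwidth}}
  \multicolumn{2}{@{\hspace{1em}}l}{#1}\\
  \textbf{Input:} & #2\\
  \textbf{Question:} & #3
  \end{tabular}\par\medskip}

\begin{document}

\title[Minimizing visibly pushdown automata]{A short proof that minimizing visibly pushdown automata is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{visibly pushdown automata, minimization, 3-partition}

\begin{abstract}
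We give a short proof of the theorem of Gauwin, Muscholl and Raskin that
minimizing deterministic visibly pushdown automata is NP-complete. For a
suitable language of words of length at most three, an automaton amounts to a
way of placing letters in a grid, with one state for each row and one for each
column. A square has the least perimeter among rectangles of a given area, and
filling the rows of a square grid exactly is NP-hard by reduction from
3-partition.
\end{abstract}

\maketitle

\section{Introduction}

In a visibly pushdown automaton (VPA), each input symbol dictates whether the
stack is pushed, popped or left alone. The model goes back to the input-driven
automata of Mehlhorn~\cite{Meh80}. Alur and Madhusudan~\cite{AM04} developed it
for the verification of recursive programs, and showed that much of the theory
of finite automata carries over, including determinization and the boolean
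closure properties. Minimization is an exception: a language may have several
non-isomorphic deterministic VPA with the least number of states~\cite{AKMV05}.

\medskip

\emph{Minimization with modules.}
Uniqueness and polynomial-time minimization can be recovered by organizing the
states into modules according to a partition given in
advance~\cite{AKMV05,KMV06,CW07}. Choosing the partition is hard. As reported
in~\cite{GMR20}, Duvignau~\cite{Duv12} proved NP-completeness for the block VPA
of~\cite{CW07} when the input bounds both the number of modules and their size.

\medskip

\emph{The general problem.}
Gauwin, Muscholl and Raskin~\cite{GMR20} proved that minimizing arbitrary
deterministic VPA is NP-complete. Theirs is the only earlier proof we know of.
It passes through \emph{immersions}, which are transition graphs shared by
several finite automata. An instance of 3-colorability is encoded by cycles
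whose lengths involve five suitably chosen primes. The main work is then to
determine the cycle structure of every sufficiently small minimal immersion.

\medskip

This note proves the same theorem using the finite language
\[
  K=\{c_i \mid 1\le i\le k\}\ \cup\ \{c_i\,x\,r_x \mid 1\le i\le k,\ x\in X_i\},
\]
where $X_1,\dots,X_k$ are disjoint sets of internal symbols, the $c_i$ are calls
and the $r_x$ are returns. Given a deterministic VPA for $K$, assign to
$x\in X_i$ a \emph{row}, the state reached on $c_i$, and a \emph{column}, the
state reached on $c_ix$. Different letters get different cells, and no state is
both a row and a column. So minimizing the automaton means packing the sets
$X_i$ into the rows of a grid of least perimeter. No primes or cycles are
involved, and nothing has to be proved about the shape of minimal automata.

Two ingredients come from~\cite{GMR20}. One is the argument for membership in
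NP. The other is the idea of letting a call $c_i$ select a state in a shared
graph and push $i$, which is checked at the return. Hardness is derived from the
classical problem \ThreePart{}~\cite{GJ75,GJ79}, and uses no result on automata.

\medskip

\emph{Further related work.}
The trade-off between rows and columns recalls the one between the number and
the size of modules in Duvignau's problem. Here, however, no modular form is
imposed on the automaton. Bj\"orklund and Martens~\cite{BM12} showed that words
of length at most three suffice to make minimization NP-hard for finite automata
with very little non-determinism. Seki and Winslow~\cite{SW16} used
\ThreePart{}, with a different construction, to show that it is NP-hard to find
a smallest transducer mapping one given word to another. A practical method for
reducing VPA, based on Max-SAT, is described in~\cite{HST17}.

\section{Automata}

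\subsection{Visibly pushdown automata}

We use the model of~\cite{GMR20}. The input alphabet is a disjoint union of
finite sets $\Sigma_c$, $\Sigma_r$ and $\Sigma_\ell$ of \emph{call},
\emph{return} and \emph{internal} symbols. A \emph{deterministic VPA} has a
finite set $Q$ of states, an initial state $q_0$, a set of final states, a finite
stack alphabet $\Gamma$, and transitions of three kinds, each leading from a
state $q$ to a state $q'$:
\begin{itemize}
\item $(q,c,q',\gamma)$ reads $c\in\Sigma_c$ and pushes $\gamma\in\Gamma$;
\item $(q,x,q')$ reads $x\in\Sigma_\ell$ and ignores the stack;
\item $(q,r,\gamma,q')$ reads $r\in\Sigma_r$ and pops $\gamma$, which must be on
  top of the stack.
\end{itemize}
There is at most one transition for each pair $(q,c)$, each pair $(q,x)$ and
each triple $(q,r,\gamma)$. A \emph{configuration} consists of a state and a
stack content. Runs start in $q_0$ with the empty stack. A word is accepted if
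it has a run ending in a final state, whatever remains on the stack.

\medskip

\emph{Minimization.}
The \emph{size} of a VPA is $|Q|$. Since unreachable states can always be added,
it makes no difference whether we ask below for size exactly $N$ or at most $N$.

\problem{\MinVPA}
{a deterministic VPA $\Cc$, with its alphabet, and an integer $N$}
{is the language of $\Cc$ accepted by some deterministic VPA of size at most $N$?}

\begin{thm}[Gauwin, Muscholl and Raskin]\label{thm:main}
\MinVPA{} is NP-complete.
\end{thm}

\begin{proof}
If $N$ is at least the size of $\Cc$, the answer is yes. Otherwise, guess a
deterministic VPA with at most $N$ states. It has at most $N|\Sigma_c|$ call
transitions, so it needs no more stack symbols than that, and the guess has
polynomial length. Equivalence of two deterministic VPA over the same alphabet
is decidable in polynomial time~\cite{AM04}: add a rejecting sink to each, and
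test by pushdown reachability whether their product can reach a pair of states
of which exactly one is final. Thus \MinVPA{} is in NP.

For hardness, Proposition~\ref{prop:layout} reduces a problem \MinLayout{} to
\MinVPA, and Section~\ref{sec:hard} shows that \MinLayout{} is NP-hard.
\end{proof}

\subsection{Layouts and VPA minimization}

Let $X_1,\dots,X_k$, with $k\ge1$, be pairwise disjoint non-empty finite sets,
and let $X$ be their union. A \emph{layout} places the elements of $X$ in
distinct cells of a grid with $g$ rows and $h$ columns, so that each $X_i$ lies
within a single row. Several sets may share a row. The \emph{size} of the layout
is $g+h$. Figure~\ref{fig:layout} gives an example.

\begin{figure}[ht]
\centering
\begin{tabular}{c@{\hspace{5em}}c}
$\begin{array}{|c|c|}\hline w&\\ \hline x&\\ \hline y&z\\ \hline\end{array}$
&
$\begin{array}{|c|c|}\hline w&x\\ \hline y&z\\ \hline\end{array}$
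\\[2em]
(a) Size $5$. & (b) Size $4$.
\end{tabular}
\caption{Layouts of $X_1=\{w\}$, $X_2=\{x\}$, $X_3=\{y,z\}$.}
\label{fig:layout}
\end{figure}

\problem{\MinLayout}
{sets $X_1,\dots,X_k$ as above, listed element by element, and an integer $N$}
{do these sets have a layout of size at most $N$?}

\begin{prop}\label{prop:layout}
There is a polynomial-time reduction from \MinLayout{} to \MinVPA.
\end{prop}

\begin{proof}
Take $\Sigma_c=\{c_1,\dots,c_k\}$, $\Sigma_\ell=X$ and
$\Sigma_r=\{r_x\mid x\in X\}$, and let
\[
  K=\{c_i \mid 1\le i\le k\}\ \cup\ \{c_i\,x\,r_x \mid 1\le i\le k,\ x\in X_i\}.
\]
We claim that there is a layout of size at most $N$ if and only if $K$ is
accepted by a deterministic VPA of size at most $N+1$.

\smallskip
\emph{From a layout to an automaton.}
Given a layout with $g$ rows and $h$ columns, take the $1+g+h$ states
$q_0,u_1,\dots,u_g,v_1,\dots,v_h$. The final states are $u_1,\dots,u_g$, and
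$\Gamma=\{1,\dots,k\}$. For each $x\in X_i$, placed in row $a$ and column $b$,
include the transitions
\[
  q_0 \xrightarrow{\ c_i,\ \mathrm{push}\ i\ } u_a
      \xrightarrow{\ x\ } v_b
      \xrightarrow{\ r_x,\ \mathrm{pop}\ i\ } u_1 .
\]
Since $a$ depends only on $i$, each input symbol labels exactly one transition.
So the automaton is deterministic, and it clearly accepts every word of $K$.

No transition enters $q_0$, so an accepted word has exactly one call, at its
start, and therefore at most one return. After the call, internal symbols and
returns alternate, and only returns lead to final states. Hence the word is
$c_i$ or has the form $c_i\,y\,r_x$. In the second case $r_x$ pops $i$, so
$x\in X_i$. Then $y$ is read from the state of the row of $x$, and leads to the
state of the column of $x$. So $y$ and $x$ occupy the same cell, and $y=x$. The
accepted language is therefore $K$.

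\smallskip
\emph{From an automaton to a layout.}
Take any deterministic VPA for $K$, with state set $Q$. For $x\in X_i$, let
$u(x)$ and $v(x)$ be the states reached on $c_i$ and on $c_ix$. They exist
because $c_i\,x\,r_x$ is accepted. Put $U=\{u(x)\mid x\in X\}$ and
$V=\{v(x)\mid x\in X\}$.

The states in $U$ are final, since $c_i\in K$. The states in $V$ and the state
$q_0$ are not, since $c_ix\notin K$ and $\varepsilon\notin K$. Moreover
$q_0\notin V$: reading $c_1$ from $q_0$ leads to a final state whatever the stack
holds, whereas $c_i\,x\,c_1\notin K$. Hence
\[
  |U|+|V|\le |Q|-1 .
\]
Place $x$ in the cell $(u(x),v(x))$ of the grid $U\times V$. Each $X_i$ lies
within one row. Suppose that $x\in X_i$ and $y\in X$ get the same cell. Then the
internal transition $(u(y),y,v(y))$ goes from $u(x)$ to $v(x)$, so the words
$c_iy$ and $c_ix$ lead to the same configuration. Thus $c_i\,y\,r_x$ is accepted,
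which forces $y=x$. We have a layout of size at most $|Q|-1$, and the claim is
proved.

\smallskip
The reduction outputs the bound $N+1$ and the automaton built from the layout
that puts all of $X$ in one row.
\end{proof}

\section{\textsc{MinLayout} is NP-complete}\label{sec:hard}

Membership in NP follows from Proposition~\ref{prop:layout}. For hardness we use
the following problem, which Garey and Johnson proved NP-complete with the
numbers written in unary~\cite{GJ75}, \cite[problem SP15]{GJ79}.

\problem{\ThreePart}
{positive integers $m,B,s_1,\dots,s_{3m}$ in unary, with $B/4<s_i<B/2$ and $\sum_i s_i=mB$}
{can $\{1,\dots,3m\}$ be split into $m$ classes such that the numbers $s_i$ in each class add up to $B$?}

Given an instance, let $n=mB$. Take disjoint sets $X_1,\dots,X_{3m}$ with
$|X_i|=ms_i$, and $n-m$ further sets of $n$ elements each, called \emph{fillers}.
The total number of elements is $mn+(n-m)n=n^2$, so the sets can be listed in
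polynomial time.

\begin{lem}\label{lem:square}
The instance of \ThreePart{} has a solution if and only if these sets have a
layout of size at most $2n$.
\end{lem}

\begin{proof}
Given a solution, use one row for each class and one for each filler. This makes
$n$ rows with $n$ elements each, hence a layout of size $2n$.

Conversely, a layout with $g$ rows and $h$ columns, where $g+h\le 2n$, satisfies
\[
  n^2\ \le\ gh\ \le\ \Bigl(\frac{g+h}{2}\Bigr)^{2}\ \le\ n^2 .
\]
Equality holds throughout, so $g=h=n$ and every cell is occupied. Each filler
takes up a whole row. The other $m$ rows split $X_1,\dots,X_{3m}$ into classes of
exactly $mB$ elements each. Dividing by $m$ gives a solution.
\end{proof}

This establishes the next statement, and with it Theorem~\ref{thm:main}.

\begin{thm}
\MinLayout{} is NP-complete.
\end{thm}

\begin{rem}
Theorem~\ref{thm:main} also holds if all automata must have total transition
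functions. In Proposition~\ref{prop:layout}, add an internal symbol $\#$, keep
$K$ unchanged, and use the bound $N+2$. A layout gives an automaton as before,
with one more state as a sink. Conversely, add to $V$ the states reached on the
words $c_i\#$. As before, they are non-final and differ from $q_0$. No $x$
occupies a cell whose column is the $\#$-successor of its row, for otherwise
$c_i\,\#\,r_x$ would be accepted, where $x\in X_i$. So every row has an empty
cell, and shifting the entries of each row to the left saves one column.
\end{rem}

\section*{Conclusions}

Minimizing deterministic VPA is NP-complete already for finite languages whose
words have length at most three and contain a single call. For the language $K$,
the least number of states is exactly one more than the least size of a layout.

The alphabet is part of the input both here and in~\cite{GMR20}, but the hard
instances differ. Theirs are infinite well-matched languages in which only the
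set of calls grows. Ours are finite, include words with a pending call, and use
growing sets of all three kinds of symbols. Their separate theorem on immersions
and their closing remark on approximation are not needed for
Theorem~\ref{thm:main}, and we have not reproved them.

\end{document}
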